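\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\begin{center}
{\large\bf A partition functional with a uniform error bound\\
for the half-filled infinite-dimensional Hubbard model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A partition functional is obtained in closed form for the half-filled
infinite-dimensional Hubbard model, together with a rigorous estimate of its
error. It is spin-symmetric, reproduces the uncorrelated, atomic and
Falicov-Kimball limits, and is correct to second order in the interaction. It
is a lower bound on the exact functional. It gives the interaction part of the
free energy to within a factor $11/2$ for every interaction strength,
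temperature and particle-hole symmetric external field. The same method shows
that iterated perturbation theory is variational, and that the paramagnetic
functional of Li and d'Ambrumenil is the static member of a family of bounds.
For a Lorentzian density of states the Luttinger theorem holds at half-filling
for all $U$. For the Gaussian and semicircular densities of states we bound the
paramagnetic free energy from both sides.
\end{abstract}

\noindent PACS numbers: 71.10.Fd, 71.27.+a, 75.20.Hr

\section{Introduction}

The Hubbard model becomes a local problem when the lattice dimension $D$ tends
to infinity. Metzner and Vollhardt \cite{MV} found the scaling which keeps this
limit non-trivial, and the self-energy is then independent of momentum
\cite{MH}. The resulting dynamical mean-field theory is now a standard approach
to correlated electrons \cite{RMP}.

Its central object is the partition functional $Z$ of Brandt and Mielsch
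\cite{BM}, which describes one atom in two time-dependent fields, one for each
spin. Equivalently, $Z$ is the partition function of an Anderson impurity
\cite{GK}. It is known explicitly when one field vanishes (the Falicov-Kimball
case), and the Bethe ansatz applies to a flat, infinitely wide bath \cite{WT}.
Other fields are treated numerically. For a bath of $n$ orbitals it has
recently been proved that $Z$ can be computed to relative accuracy $\delta$ in
a time polynomial in $n$, $1/\delta$ and the inverse temperature
\cite{Jiang,Arun}. These algorithms do not express $Z$ as a formula in the
fields.

Many approximate formulas have been proposed. The alloy analogy \cite{Hub} is
exact for free electrons and for isolated atoms, but has no Fermi liquid.
Iterated perturbation theory (IPT) \cite{YY,GK} works well at half-filling, but
its accuracy has been judged by comparison with numerical results. Jani\v{s} and
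Vollhardt \cite{JV} built a lower bound on the free energy from two
Falicov-Kimball models. The ghost Gutzwiller method approaches the exact
solution by solving ever larger interacting problems \cite{ghost}. We know of no
closed formula whose relative error has been bounded uniformly in the
interaction, the temperature and the fields.

The work closest to ours is that of Li and d'Ambrumenil \cite{LA}. Their
functional is spin-symmetric and is exact in the uncorrelated, atomic and
Falicov-Kimball limits. It has no error estimate, and it neglects the dynamic
fluctuations which one spin species induces in the other. As they point out,
it makes the half-filled system insulating for every $U>0$.

Here we treat half-filling, where that defect appears. Let $G_\sigma(\tau)$ be
the propagators at $U=0$ in the given fields, and $Z_0$ the value of $Z$ at
$U=0$. Our functional is
\begin{equation}
Z_*=Z_0\prod_{n\ge0}\bigl(1+U^2\kappa_n^2\bigr),\qquad
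\kappa_n=\int_0^\beta G_\up(\tau)G_\dn(\tau)\sin\omega_n\tau\,d\tau ,
\label{main}
\end{equation}
with $\beta=1/T$ and $\omega_n=(2n+1)\pi T$. It has the same three exact limits
and is also exact to order $U^2$. Writing $W=\ln(Z/Z_0)$ and
$W_*=\ln(Z_*/Z_0)$, we prove that
\begin{equation}
W_*\le W\le\tfrac{11}{2}\,W_*
\label{sandwich}
\end{equation}
for all $U$, all $T>0$ and all particle-hole symmetric fields. We also obtain a
variational refinement which, in the paramagnetic state, is never less accurate
than the functional of Ref.~\cite{LA}.

Section 2 recalls the atomic problem. In Section 3 we derive (\ref{main}) and
prove (\ref{sandwich}). The Green's function and the lattice free energy are
treated in Section 4, and the limitations of the result in Section 5.

\section{The half-filled model and its atomic problem}

\subsection{The $D^\infty$ Hubbard model}

At half-filling the Hamiltonian is
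\begin{equation}
H=-\frac1{2\sqrt D}\sum_{\langle ij\rangle\sigma}
(a^\dagger_{i\sigma}a_{j\sigma}+{\rm h.c.})
+U\sum_i(n_{i\up}-\tfrac12)(n_{i\dn}-\tfrac12),
\end{equation}
with $U\ge0$. For a homogeneous state in $D=\infty$ the local Green's function is
\begin{equation}
G^{\rm loc}_\sigma(i\omega_n)=\int\frac{\rho_0(\epsilon)\,d\epsilon}
{i\omega_n-\Sigma_\sigma(i\omega_n)-\epsilon}.
\label{loc}
\end{equation}
On the hypercubic lattice the density of states (DOS) is
$\rho_0=e^{-\epsilon^2}/\sqrt\pi$. We also consider the semicircular and
Lorentzian forms.

\subsection{The Brandt-Mielsch mapping}

Let $H_{\rm at}=U(n_\up-\frac12)(n_\dn-\frac12)$. The partition functional is
\begin{equation}
Z={\rm Tr}\Bigl\{e^{-\beta H_{\rm at}}\,T_\tau\exp\Bigl[-\sum_\sigma
\int_0^\beta\!\!\int_0^\beta\lambda^\sigma(\tau-\tau')\,
a^\dagger_\sigma(\tau)a_\sigma(\tau')\,d\tau\,d\tau'\Bigr]\Bigr\}.
\end{equation}
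It generates $\bar G_\sigma(i\omega_n)=-\partial\ln Z/\partial\lambda^\sigma_n$
and $\Sigma_\sigma=i\omega_n-\lambda_n^\sigma-\bar G_\sigma^{-1}$. The fields are
fixed by $\bar G_\sigma=G_\sigma^{\rm loc}$. As in Ref.~\cite{LA}, we take these
equations to define the $D^\infty$ model.

We call a field {\em symmetric} if, for $\omega_n>0$,
\begin{equation}
\lambda_n^\sigma=-iy_n^\sigma,\qquad
y_n^\sigma=\int\frac{\omega_n\,d\mu_\sigma(\epsilon)}{\omega_n^2+\epsilon^2},
\label{fields}
\end{equation}
where $\mu_\sigma$ is an even positive measure with
$\int d\mu_\sigma/(1+\epsilon^2)<\infty$. This is the general particle-hole
symmetric bath. The measures for the two spins may differ. At $U=0$ the Green's
function is $-ig_n^\sigma$, with $g_n^\sigma=1/(\omega_n+y_n^\sigma)$, and
$Z_0=4\prod_\sigma\prod_n(1+y^\sigma_n/\omega_n)^2$. For an infinitely wide bath
$Z_0$ diverges, but $Z/Z_0$ is finite. From now on all frequency sums and
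products run over $n\ge0$.

\section{Approximate partition functional}

\subsection{Expansion}

By a {\em kernel} we mean a function on $[0,\beta]$ of the form
\begin{equation}
K(\tau)=\int d\nu(\epsilon)\,
\frac{\cosh\epsilon(\beta/2-\tau)}{\cosh(\beta\epsilon/2)},
\label{kernel}
\end{equation}
with $\nu$ an even, positive, finite measure. Its transform is
\begin{equation}
\hat K_n=\int_0^\beta K(\tau)\sin\omega_n\tau\,d\tau
=\int\frac{2\omega_n\,d\nu(\epsilon)}{\omega_n^2+\epsilon^2}.
\end{equation}
One has $K(\tau)=2T\sum_n\hat K_n\sin\omega_n\tau$ for $0<\tau<\beta$, and
$\frac\beta2\int_0^\beta KL\,d\tau=\sum_n\hat K_n\hat L_n$. The constant 1 is a
kernel, with transform $2/\omega_n$. The propagator $G_\sigma$ in (\ref{main})
is the kernel with transform $g_n^\sigma$, and $G_\sigma(0)=\frac12$.

Kernels are closed under two operations.
\begin{itemize}
\item[(a)] A product of kernels is a kernel. Indeed, a product of the ratios in
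(\ref{kernel}) with energies $\epsilon_1,\dots,\epsilon_r$ is a convex
combination of the ratios with energies $\epsilon_1\pm\dots\pm\epsilon_r$.
\item[(b)] If $A\neq0$ and $B$ are kernels and $c\ge0$, then
$\hat A_n/(1+c\hat A_n\hat B_n)$ is the transform of a kernel with value $A(0)$
at $\tau=0$. To see this put $f_A(z)=2\int d\nu_A/(z-\epsilon)$, so that
$f_A(i\omega_n)=-i\hat A_n$. The function $(1/f_A-cf_B)^{-1}$ is odd, maps the
upper half-plane to the lower one, and behaves as $2A(0)/z$ for $z\to i\infty$.
By Nevanlinna's theorem it has the same form as $f_A$.
\end{itemize}

For even $m$ and $0<\tau_1<\dots<\tau_m<\beta$, let $\Pf K$ be the Pfaffian of
the antisymmetric matrix with entries $K_{ij}=K(\tau_j-\tau_i)$ for $i<j$. Let
$\Pf^{ij}K$ be the same Pfaffian with $\tau_i$ and $\tau_j$ removed. The empty
Pfaffian is 1, and so is every Pfaffian of the kernel 1. We define
\begin{equation}
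I(K_1,\dots,K_r)=\sum_{m\ \rm even}\ \int_{\tau_1<\dots<\tau_m}d^m\tau\,
\prod_{a=1}^r\Pf K_a .
\label{I}
\end{equation}
We show below that $0\le\Pf K\le K(0)^{m/2}$, so the series converges like an
exponential series.

The term of order $U^m$ in $Z/Z_0$ is the integral of a product of two
determinants, one for each spin. For symmetric fields the matrices are
antisymmetric, so odd orders vanish and each determinant is the square of a
Pfaffian. This is the expansion of Yosida and Yamada \cite{YY}, and it reads
\begin{equation}
Z/Z_0=I(UG_\up,UG_\up,G_\dn,G_\dn).
\label{exact}
\end{equation}
The series (\ref{I}) can be summed when $r=2$. We shall therefore compare four
Pfaffians with two.

\subsection{An inequality for products of Pfaffians}

For a kernel $K$ consider the symmetric $m\times m$ matrix
\begin{equation}
P_{ii}=\Pf K,\qquad P_{ij}=P_{ji}=K_{ij}\Pf^{ij}K\quad(i<j).
\label{P}
\end{equation}
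We first show that {\em $P$ is positive semidefinite}. The argument uses the
equivalence of free fermions and Ising chains \cite{LSM}, and Ginibre's
duplication of the system \cite{Gin}.

By scaling and weak approximation we may assume that $\nu$ is a probability
measure with finite support. Since it is even, it is the spectral measure at the
end of a finite chain with zero site energies and hoppings $b_j\ge0$. Hence
$K(\tau)=\langle\gamma_0(\tau)\gamma_0\rangle$ in the thermal state of
$H_K=\frac i2\sum_jb_j\gamma_j\gamma_{j+1}$, where the $\gamma_j$ are Majorana
operators with $\gamma_j^2=1$. We add an uncoupled one if their number is odd.
The Jordan-Wigner transformation gives
\[
H_K=-\tfrac12\sum_l\bigl(b_{2l}\,\zeta_l+b_{2l+1}\,\xi_l\xi_{l+1}\bigr),
\qquad\gamma_0=\xi_0,
\]
with $\xi_l$ and $\zeta_l$ the Pauli $x$ and $z$ matrices. By Wick's theorem
$\Pf K=\langle\xi_0(\tau_m)\cdots\xi_0(\tau_1)\rangle$. H\"older's inequality for
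traces shows that this is at most 1.

Take a second, primed copy of the chain and set $p_l=\xi_l\xi_l'$ and
$q_l=\zeta_l\zeta_l'$. The pairs $(q_l,\xi_l)$ and $(p_l,\zeta_l')$ obey the
algebra of the Pauli $z$ and $x$ matrices of two independent spins. In the
standard basis of these spins, $p_l$ and $q_l$ are diagonal, while $\xi_l$ and
$\zeta_l'$ have non-negative entries. The operator
\[
-(H_K+H_K')=\tfrac12\sum_l\bigl[b_{2l}(1+q_l)\zeta_l'
+b_{2l+1}(1+p_lp_{l+1})\xi_l\xi_{l+1}\bigr]
\]
then has non-negative entries, and so does its exponential.

Now $\xi_0p_0=\xi_0'$ and $p_0^2=1$. For all $i$ and $j$, including $i=j$, the
entry $P_{ij}$ is therefore the average of $\xi_0(\tau_m)\cdots\xi_0(\tau_1)$ in
the doubled system, with a factor $p_0$ inserted at $\tau_i$ and another at
$\tau_j$. Summing over basis states at the $m$ times gives
$P_{ij}=\sum w\,p^{(i)}p^{(j)}$. Here the weights $w\ge0$ do not depend on $i$
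and $j$, and $p^{(i)}=\pm1$ is the value of $p_0$ at $\tau_i$. Thus $P$ is
positive semidefinite, and in particular $\Pf K\ge0$.

Next take kernels $K_1,\dots,K_r$, and put $B=K_1\cdots K_r$,
$S=\prod_a\Pf K_a$ and $S^{ij}=\prod_a\Pf^{ij}K_a$. By Schur's theorem the
entrywise product of the $r$ matrices (\ref{P}) is positive semidefinite.
Evaluating it on the vector with components $(-1)^i$ gives
\begin{equation}
\frac m2\,S\ \ge\ \sum_{i<j}(-1)^{i+j+1}B_{ij}S^{ij}.
\label{euler}
\end{equation}
For $r=1$ this is an equality, namely Euler's identity for a homogeneous
polynomial, because $\partial\Pf K/\partial K_{ij}=(-1)^{i+j+1}\Pf^{ij}K$.

Let $A$ be another kernel and $I=I(A,K_1,\dots,K_r)$. Write $D_CI$ for the
derivative of $I$ with respect to its first argument in the direction of a
bounded function $C$. The bound on the Pfaffians justifies differentiating term
by term. We multiply (\ref{euler}) by $\Pf A\ge0$, integrate over the times and
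sum over $m$. The left side gives $D_AI$.

For the right side, extend $A$ and $B$ to odd functions and set
$a(t,t')=A(t'-t)$ and $b(t,t')=B(t'-t)$. Rename $\tau_i,\tau_j$ as $t,t'$ and
move them to the first two places of $\Pf A$. This absorbs the sign in
(\ref{euler}) and gives
\[
\sum_{m\ \rm even}\int_{\tau_1<\dots<\tau_m}d^m\tau\;S\;
\frac12\int_0^\beta\!\!\int_0^\beta b(t,t')\,
\Pf a[t,t',\tau_1,\dots,\tau_m]\,dt\,dt' .
\]
Expansion along the first two rows yields
\begin{multline*}
\Pf a[t,t',\tau_1,\dots,\tau_m]=a(t,t')\Pf A\\
+\sum_{k<l}(-1)^{k+l}\bigl[a(t,\tau_k)a(t',\tau_l)
-a(t,\tau_l)a(t',\tau_k)\bigr]\Pf^{kl}A .
\end{multline*}
On integration against $b/2$, the factor $a(t,t')$ gives
$\sum_n\hat A_n\hat B_n$. The bracket gives $-(aba)(\tau_k,\tau_l)$, where $aba$
is a product of integral operators. On $e^{i\omega_nt}$ the operator $a$ has
eigenvalue $i\hat A_n$. Hence $-(aba)(\tau_k,\tau_l)=C(\tau_l-\tau_k)$ with
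$\hat C_n=\hat A_n^2\hat B_n$, and the second term contributes $-D_CI$. We have
shown that
\begin{equation}
D_{A+C}\ln I\ \ge\ \sum_n\hat A_n\hat B_n .
\label{diff}
\end{equation}

This inequality can be integrated. For $0\le s\le1$ define $A_s$ by
\begin{equation}
\hat A_{s,n}=\frac{s\hat A_n}{1+(1-s)\hat A_n\hat B_n}.
\end{equation}
By (a) and (b) every $A_s$ is a kernel, so (\ref{diff}) holds along the whole
path. The difference $\hat A_{s,n}-s\hat A_n$ and its $s$-derivative are
$O(\omega_n^{-3})$, so $A_s$ is continuously differentiable in the supremum
norm. Direct differentiation gives
$s\,\partial_s\hat A_{s,n}=\hat A_{s,n}+\hat A_{s,n}^2\hat B_n$, which is the
direction occurring in (\ref{diff}). Therefore
\[
\frac d{ds}\ln I(A_s,K_1,\dots,K_r)\ge
\sum_n\frac{\hat A_n\hat B_n}{1+(1-s)\hat A_n\hat B_n}.
\]
Since $A_0=0$ and $A_1=A$, integration over $s$ gives our basic inequality,
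\begin{equation}
\ln I(A,K_1,\dots,K_r)\ge\Lambda(A,K_1\cdots K_r),\qquad
\Lambda(A,B)\equiv\sum_n\ln(1+\hat A_n\hat B_n).
\label{basic}
\end{equation}
For $r=1$ every step is an equality, so that $\ln I(A,B)=\Lambda(A,B)$.

\subsection{Approximation}

The integrand of (\ref{exact}) is the square of $\Pf(UG_\up)\Pf G_\dn$. For any
kernel $L$, the Schwarz inequality applied to the sum and integrals in
(\ref{I}) gives
\begin{equation}
W\ge2\ln I(L,UG_\up,G_\dn)-\Lambda(L,L).
\label{CS}
\end{equation}
Choose $L=L_*\equiv UG_\up G_\dn$ and use (\ref{basic}) with $A=L_*$. The first
term is then at least $2\Lambda(L_*,L_*)$, and
\begin{equation}
W\ge\Lambda(L_*,L_*)=\sum_n\ln(1+U^2\kappa_n^2)=W_* .
\label{lower}
\end{equation}
This is the left half of (\ref{sandwich}). The functional $Z_*$ treats the
spin-flip operator $a^\dagger_\up a_\dn$, whose bare propagator is $G_\up G_\dn$,
as a free fermion. The ladder approximation treats the same operator as a free
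boson and diverges at the Stoner point, whereas $Z_*$ is finite for all $U$.

The exact limits are easily checked. At $U=0$ we have $W=W_*=0$. In the
Falicov-Kimball case $\lambda^\dn=0$, so $G_\dn=\frac12$ and (\ref{exact})
becomes $I(UG_\up/2,UG_\up/2)=e^{W_*}$. The same holds with the spins exchanged,
and the atomic limit is a special case. Finally, the $m=2$ term of
(\ref{exact}) is $\frac\beta2U^2\int G_\up^2G_\dn^2\,d\tau=U^2\sum_n\kappa_n^2$,
which agrees with $W_*$ to order $U^2$.

Two further bounds follow at once. Applying (\ref{basic}) directly to
(\ref{exact}) gives
\begin{equation}
W\ge\sum_n\ln(1+g^\up_n\Sigma^{(2)}_n),\qquad
\Sigma^{(2)}_n=U^2\int_0^\beta G_\up G_\dn^2\sin\omega_n\tau\,d\tau .
\label{IPT}
\end{equation}
Here $-i\Sigma^{(2)}_n$ is the self-energy of IPT. The potential energy of IPT is
$-2T\sum_ng^\up_n\Sigma^{(2)}_n/(1+g^\up_n\Sigma^{(2)}_n)$, which is
$-TU\partial_U$ of the right side of (\ref{IPT}). The IPT free energy, defined
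by integration over the coupling at fixed fields, is thus an upper bound on the
exact one.

Using instead (\ref{basic}) with $A=UG_\up$ in (\ref{CS}), we find for every
kernel $L$
\begin{equation}
W\ge W_L\equiv2\Lambda(UG_\up,G_\dn L)-\Lambda(L,L).
\label{family}
\end{equation}
This family contains the functional of Li and d'Ambrumenil. For a symmetric
field at half-filling, their determinants $\bar Z_\sigma$ and $\tilde Z_\sigma$
for the two Hubbard bands differ by a factor independent of the field. Their
functional therefore factorizes as $Z[\lambda^\up,0]\,Z[0,\lambda^\dn]/Z[0,0]$.
For equal fields this gives
\begin{equation}
W_{\rm LA}=\sum_n\Bigl[2\ln\Bigl(1+\frac{U^2g_n^2}4\Bigr)
-\ln\Bigl(1+\frac{U^2}{4\omega_n^2}\Bigr)\Bigr],
\label{LA}
\end{equation}
which is $W_L$ for the constant kernel $L=U/4$. A time-dependent $L$ introduces
the dynamic fluctuations which they omit. In particular, Parseval's identity
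shows that $W_L$ is exact to order $U^2$ for $L=L_*$. At that order $W_{\rm LA}$
is too small by $\frac\beta2U^2\int_0^\beta(G^2-\frac14)^2d\tau$.

\subsection{Error of the approximation}

Put $u=U/4$. Let $\epsilon_1,\dots,\epsilon_4$ be independent random energies.
The first two are distributed with the probability measure of the kernel
$2G_\up$, and the last two with that of $2G_\dn$. Let $M=\max_a|\epsilon_a|$,
let $F(x)$ be the probability that $M\le x$, and let $\Ex$ denote the average.
We shall bound $W$ from above and $W_*$ from below in terms of $M$. We use
\begin{align*}
\ell(w)&=\ln\cosh\beta\sqrt w=\sum_n\ln(1+4w/\omega_n^2),\\
\phi(x)&=u^2\ell'(x^2/4)=\sum_n\frac{4u^2}{\omega_n^2+x^2}
=\frac{\beta u^2}x\tanh\frac{\beta x}2 .
\end{align*}
The function $\ell$ is concave and increasing, and $x\phi(x)$ is increasing.

Suppose first that the measures have finite support. For $a=1,\dots,4$ let
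$|\epsilon_a|$ take the values $e_{ak}$ with probabilities $v_{ak}^2$. For each
$a$ introduce a Fock space with Majorana operators $\gamma_{ak},\eta_{ak}$, and
form the ordinary tensor product of the four spaces. Set
\begin{equation}
h_{ak}=\tfrac i2e_{ak}\gamma_{ak}\eta_{ak},\qquad
V=\bigotimes_{a=1}^4\Bigl(\sum_kv_{ak}\gamma_{ak}\Bigr).
\end{equation}
In the thermal state of $\sum h_{ak}$, each factor of $V$ has the propagator
$2G_\up$ or $2G_\dn$. The Dyson series and Wick's theorem reproduce
(\ref{exact}), so that
\begin{equation}
e^W=\tr e^{-\beta(\sum h_{ak}-uV)}\big/\tr e^{-\beta\sum h_{ak}} .
\label{ham}
\end{equation}
We normalize the trace by $\tr1=1$.

Relabel all the modes $(a,k)$ as $j=1,2,\dots$ in order of non-decreasing
energy $e_j$. Let $V_j$ be $V$ with only the modes $1,\dots,j$ retained, and let
$H_j=\sum_{l\le j}h_l-uV_j$. Then $V_j^2=F_j$ is a number, the probability that
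all four random labels are at most $j$. The difference $V_j-V_{j-1}$ is
$v_j\gamma_j$ times operators from the other three spaces. Its square is
$F_j-F_{j-1}$, and it anticommutes with $h_j$. Hence $\Delta_j=H_j-H_{j-1}$ obeys
\[
\Delta_j^2=d_j^2\equiv e_j^2/4+u^2(F_j-F_{j-1}),
\]
and $e^{-\beta\Delta_j}$ is $\cosh\beta d_j$ plus a multiple of $\Delta_j$. The
unitary map $\gamma_j\to-\gamma_j$ fixes $H_{j-1}$ and reverses $\Delta_j$, so
$\tr(e^{-\beta H_{j-1}}\Delta_j)=0$. The Golden-Thompson inequality
$\tr e^{X+Y}\le\tr e^Xe^Y$ \cite{GT} now gives
\[
\tr e^{-\beta H_j}\le\cosh(\beta d_j)\,\tr e^{-\beta H_{j-1}} .
\]

We use this to remove all modes with $e_j>x$, starting from the highest. Let
$j_0$ modes remain. The operator $V_{j_0}$ has square $F(x)$ and is odd under
the parity of the first Fock space. The same argument therefore gives
\[
\tr e^{-\beta H_{j_0}}\le\cosh\bigl(\beta u\sqrt{F(x)}\bigr)
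\prod_{j\le j_0}\cosh(\beta e_j/2).
\]
By concavity, $\ell(d_j^2)-\ell(e_j^2/4)\le(F_j-F_{j-1})\phi(e_j)$. Inserting
these bounds in (\ref{ham}), we obtain
\[
W\le\ell\bigl(u^2F(x)\bigr)+\Ex\bigl[\phi(M)\,1_{M>x}\bigr].
\]
We bound the first term by the tangent to $\ell$ at $w=x^2/4$, and use
$\ln\cosh z\le z\tanh z$. The result is
\begin{equation}
W\le\frac{\beta x}4\tanh\frac{\beta x}2+\Ex\,\phi\bigl(\max(M,x)\bigr).
\label{upper}
\end{equation}
Both sides are continuous under weak convergence of the measures, and the right
side is continuous in $x$. Thus (\ref{upper}) holds for all symmetric fields and
all $x\ge0$.

We turn to $W_*$. Since $e^{W_*}=I(1,L_*,L_*)$, inequality (\ref{basic}) gives
$W_*\ge\Lambda(1,L_*^2)$. Here $L_*^2=u^2(2G_\up)^2(2G_\dn)^2$. By (a), for given
$\epsilon_1,\dots,\epsilon_4$ this product contains only energies of modulus at
most $4M$. It follows that
\begin{equation}
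W_*\ge\sum_n\ln\Bigl(1+\Ex\,\frac{4u^2}{\omega_n^2+16M^2}\Bigr).
\label{lowM}
\end{equation}

It remains to compare (\ref{upper}) and (\ref{lowM}). Let $N=4\max(M,x)$,
$Q=\Ex\,\phi(N)$ and $\theta=3/8$. The quantity $4u^2\Ex N^{-2}$ is continuous
for $x>0$ and decreases to zero. Choose $x$ so that it equals $\theta$. If there
is no such $x$, take $x=0$, in which case it is at most $\theta$.

With this choice the numbers $f_n=\Ex[4u^2/(\omega_n^2+N^2)]$ lie in
$[0,\theta]$ and sum to $Q$. Since $N\ge4M$, Eq.~(\ref{lowM}) and the concavity
of the logarithm give
\[
W_*\ge\sum_n\ln(1+f_n)\ge Q\,\theta^{-1}\ln(1+\theta).
\]
Because $x\phi(x)$ increases, the second term of (\ref{upper}) is at most $4Q$.
The first term vanishes if $x=0$. If $x>0$, we use that $x^2\phi(x)$ increases
to obtain
\[
Q\ge(4x)^2\phi(4x)\,\Ex N^{-2}=\theta\beta x\tanh2\beta x ,
\]
so the first term is at most $Q/(4\theta)$. Altogether,
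\begin{equation}
W\le\frac{4\theta+1/4}{\ln(1+\theta)}\,W_*=\frac{7/4}{\ln(11/8)}\,W_*
\le\frac{11}2\,W_* .
\end{equation}

At strong coupling one can say more. The bound on the Pfaffians gives
$W\le\ell(u^2)$, while (\ref{lowM}) gives
$W_*\ge\ell(u^2F(x)+4x^2)-\ell(4x^2)$. The first of these two terms is at least
$F(x)\ell(u^2)$ by concavity. For $2x\le u$ the second is at most
$(2x/u)\ell(u^2)$, since $\ln\cosh$ is convex. Hence, for every $x>0$,
\begin{equation}
W_*\ge\bigl[F(x)-8x/U\bigr]\,W ,
\label{strong}
\end{equation}
the case $2x>u$ being trivial. The bracket does not depend on $T$. We collect
these results.

\medskip\noindent
{\bf Theorem.} {\em For all $U\ge0$, $T>0$ and symmetric fields
$\lambda^\up,\lambda^\dn$, the functional (\ref{main}) satisfies
$W_*\le W\le\frac{11}2W_*$. It is exact if $U=0$ or if either field vanishes,
and it is exact to order $U^2$. For fixed fields, $W_*/W\to1$ as $U\to\infty$,
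uniformly in $T$. The bounds (\ref{IPT}) and (\ref{family}) hold as well. The
refined functional $\max(W_*,\sup_LW_L)$ shares these properties of $W_*$, and
for equal fields it lies between $W_{\rm LA}$ and $W$.}

\section{Thermodynamic properties}

\subsection{The Green's function}

Write $\bar G_\sigma(i\omega_n)=-i{\cal G}^\sigma_n$, so that
${\cal G}^\sigma_n=\frac12\partial\ln Z/\partial y_n^\sigma$. Differentiating
$Z_*$ in place of $Z$ gives
\begin{equation}
{\cal G}_n^\up=g_n^\up-(g_n^\up)^2\,t_n,\qquad
t_n=U^2\int_0^\beta G_\dn(\tau)J(\tau)\sin\omega_n\tau\,d\tau ,
\end{equation}
and similarly for the other spin. Here $\hat J_n=\kappa_n/(1+U^2\kappa_n^2)$, and
$J$ is a kernel by (b). The self-energy is $\Sigma_\up=-it_n/(1-g_n^\up t_n)$.

Consider these formulas at $T=0$. A kernel is then
$K(\tau)=\int e^{-|\epsilon|\tau}d\nu$, with transform
$\hat K(\omega)=2\int_0^\infty K\sin\omega\tau\,d\tau$. From
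$e^{-z}\le1/(1+z^2)$ for $z\ge0$ we have
\begin{equation}
K(\tau)\le\hat K(1/\tau)/(2\tau).
\label{decay}
\end{equation}
Suppose the bath is metallic, in the sense that $g^\sigma(\omega)$ is bounded.
Then (\ref{decay}) gives $G_\sigma=O(1/\tau)$. With $|\sin z|\le\sqrt z$ this
implies $\hat J(\omega)\le\kappa(\omega)=O(\sqrt\omega)$, and a second use of
(\ref{decay}) gives $J=O(\tau^{-3/2})$. The integral
$\int_0^\infty\tau G_\dn J\,d\tau$ is therefore finite, and
\begin{equation}
\Sigma_\sigma(i\omega)=O(\omega)\qquad(\omega\to0)
\label{Lutt}
\end{equation}
for every $U$.

\subsection{The Lorentzian density of states}

For $\rho_0=(\Gamma/\pi)/(\epsilon^2+\Gamma^2)$, Eq.~(\ref{loc}) gives
$y_n=\Gamma$ for all $U$ \cite{GK,LA}. Integration of the local double occupancy
over $U$ shows that the lattice free energy per site is
$\Omega(U)=\Omega(0)-TW$. The theorem applies directly, with
$G(\tau)=2T\sum_n\sin(\omega_n\tau)/(\omega_n+\Gamma)$. Since
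$F(x)\ge1-8\Gamma/(\pi x)$, Eq.~(\ref{strong}) gives in addition
$W_*/W\ge1-16\sqrt{\Gamma/(\pi U)}$ at all temperatures.

Here $g\le1/\Gamma$, so (\ref{Lutt}) holds. The self-energy vanishes at the Fermi
level, where the spectral density keeps its value $1/(\pi\Gamma)$. The Luttinger
theorem is thus satisfied at half-filling for every $U$, as it is in the exact
solution \cite{GK}. The spurious insulator of Ref.~\cite{LA} does not appear.

The energies differ just as clearly. From (\ref{LA}),
\begin{equation}
\lim_{T\to0}TW_{\rm LA}=\frac1\pi\int_0^\infty
\ln\Bigl(1+\frac{U^2}{4(\omega+\Gamma)^2}\Bigr)d\omega-\frac U4
\le\frac{U^2}{4\pi\Gamma}-\frac U4 .
\end{equation}
This is negative for $0<U<\pi\Gamma$, whereas $W$ is positive. No estimate of
the form (\ref{sandwich}) can therefore hold for $W_{\rm LA}$.

\subsection{The Gaussian and semicircular densities of states}

For these two DOS the field depends on $U$. We consider paramagnetic solutions,
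$y^\up=y^\dn=y$, and transfer our bounds to the lattice with the Landau
functional which Kotliar \cite{Kot} used for the semicircle.

Let $m_2$ be the variance of $\rho_0$, and let
$h(z)=\int\rho_0(\epsilon)\,z\,(z^2+\epsilon^2)^{-1}d\epsilon$ for $z>0$.
Equation (\ref{loc}) reads ${\cal G}_n=h(z_n)$, where $z_n=1/{\cal G}_n-y_n$.
Causality of the exact self-energy gives $z_n\ge\omega_n$. Define $r$ by
$r(h(z))=1/h(z)-z$.

For the semicircle $r(x)=m_2x$. For the Gaussian,
$h(z)=\int_0^\infty e^{-zt-t^2/4}dt$ extends to all real $z$, and $1/h-z$ is
half the mean of $t$ in this weight. Both quantities decrease from $\infty$ to
$0$ as $z$ increases. In either case $r$ is an increasing bijection of
$(0,\infty)$ with $r(x)\sim m_2x$ for small $x$, and self-consistency means
$y_n=r({\cal G}_n)$. We set
\begin{equation}
\Omega[y]=-T\ln Z[y]+4T\sum_n\int_0^{y_n}r^{-1}(y')\,dy' .
\label{Landau}
\end{equation}
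At a solution this is the usual lattice free energy \cite{BM,RMP}. Indeed, for
$y_n=1/h(z)-z$ the integral equals
$-\frac12\int\rho_0\ln(z^2+\epsilon^2)\,d\epsilon-\ln h(z)$, since the two
expressions have the same $z$-derivative and vanish at infinity.

Let $\cal Y$ be the convex set of fields (\ref{fields}) whose measure has mass
at most $m_2$. We claim that $\Omega[y]$ attains its minimum over $\cal Y$ at a
solution. By Helly's theorem $\cal Y$ is compact under termwise convergence.
The bounds $y_n\le m_2/\omega_n$ and $|g_n-1/\omega_n|\le m_2/\omega_n^3$ make
$\Omega[y]$ continuous on $\cal Y$ and differentiable along segments. A
minimizer $y$ therefore exists.

We now use the fact that both DOS are freely infinitely divisible. For the
Gaussian this is the theorem of Ref.~\cite{BBLS}. It means \cite{BV} that the
function $R$ with $R(-ix)=-ir(x)$ is analytic in the lower half-plane and has
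${\rm Im}\,R\le0$ there. The exact $\bar G(z)$ is the Cauchy transform of an
even probability measure. By Nevanlinna's theorem, $R(\bar G(z))$ is then the
Cauchy transform of an even positive measure of mass $m_2$. Hence
$r({\cal G})\in\cal Y$, and in particular every solution lies in $\cal Y$. The
derivative of $\Omega$ at the minimizer in the direction $r({\cal G})-y$ is
\[
4T\sum_n\bigl[r^{-1}(y_n)-{\cal G}_n\bigr]\bigl[r({\cal G}_n)-y_n\bigr].
\]
It cannot be negative, yet no term is positive because $r$ is increasing. All
terms therefore vanish, which proves the claim.

It follows that $\Omega(U)=\min_{\cal Y}\Omega[y]$ is the lowest free energy
among the symmetric paramagnetic solutions. Let $\Omega_*(U)$ be the infimum of
(\ref{Landau}) over $\cal Y$ with $Z$ replaced by $Z_*$. Like (\ref{ham}),
$e^{W_*}=I(L_*,L_*)$ is a ratio of traces with a Hamiltonian linear in $U$, now
on two Fock spaces. Thus $W_*$ is convex in $U$, and since it vanishes at $U=0$
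we have $\frac{11}2W_*(U)\le W_*(\frac{11}2U)$. The theorem then gives
\begin{equation}
\Omega_*\bigl(\tfrac{11}2U\bigr)\le\Omega(U)\le\Omega_*(U)
\label{lattice}
\end{equation}
at every temperature. Any trial field in $\cal Y$ yields an explicit upper bound
on $\Omega(U)$, and no interacting problem has to be solved to evaluate it.

\section{Discussion and conclusion}

We have obtained a closed-form partition functional for the half-filled
$D^\infty$ Hubbard model whose relative error is bounded for all parameters. It
keeps the spin symmetry and the three exact limits of Ref.~\cite{LA}, adds the
exact second-order term, and restores the Luttinger theorem at half-filling. The
theorem holds for arbitrary symmetric fields, so it also applies to the impurity
problem of the symmetric periodic Anderson model.

The lower bounds all come from (\ref{basic}). Pfaffian formulas for boundary
spins of planar Ising models are classical \cite{GBK}, and Pfaffians of convex
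kernels have been studied recently \cite{Joh}. We have not seen the inequality
(\ref{basic}) for their products, or its consequence (\ref{IPT}) for IPT, in
earlier work.

The result has several limitations. Particle-hole symmetry is needed for the
Pfaffian representation, so doped and antiferromagnetic states are not covered.
The factor $11/2$ is a worst-case guarantee which we do not expect to be sharp,
and for a given finite bath the algorithms of Refs.~\cite{Jiang,Arun} can reach
any accuracy. We do not claim that $W_*$ alone exceeds $W_{\rm LA}$ for all
parameters; that statement is proved for the refined functional. Finally, the
bounds concern the free energy. We have not shown that the Green's function
derived from $Z_*$ is causal for all $U$, and (\ref{lattice}) does not locate
the Mott transition. A sharper upper bound on $W$ would be a first step towards
that question.

\begin{thebibliography}{99}
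\bibitem{MV} W. Metzner and D. Vollhardt, Phys. Rev. Lett. {\bf 62}, 324 (1989).
\bibitem{MH} E. M\"uller-Hartmann, Z. Phys. B {\bf 74}, 507 (1989).
\bibitem{RMP} A. Georges, G. Kotliar, W. Krauth and M. J. Rozenberg,
Rev. Mod. Phys. {\bf 68}, 13 (1996).
\bibitem{BM} U. Brandt and C. Mielsch, Z. Phys. B {\bf 75}, 365 (1989);
{\bf 82}, 37 (1991).
\bibitem{GK} A. Georges and G. Kotliar, Phys. Rev. B {\bf 45}, 6479 (1992).
\bibitem{WT} P. B. Wiegmann and A. M. Tsvelick, J. Phys. C {\bf 16}, 2281 (1983).
\bibitem{Jiang} J. Jiang, N. Ju, O. Parekh, C. Rayudu and A. Zhao,
arXiv:2610.02167.
\bibitem{Arun} S. Arunachalam, S. Bravyi, A. Chowdhury, A. Dutt, A. Gheorghiu
and Z. Li, arXiv:2610.02130.
\bibitem{Hub} J. Hubbard, Proc. R. Soc. London A {\bf 281}, 401 (1964).
\bibitem{YY} K. Yosida and K. Yamada, Prog. Theor. Phys. Suppl. {\bf 46}, 244
(1970); K. Yamada, Prog. Theor. Phys. {\bf 53}, 970 (1975).
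\bibitem{JV} V. Jani\v{s} and D. Vollhardt, Z. Phys. B {\bf 91}, 317 (1993);
V. Jani\v{s}, J. Ma\v{s}ek and D. Vollhardt, {\em ibid.} {\bf 91}, 325 (1993).
\bibitem{ghost} S. Giuli, T.-H. Lee, Y.-X. Yao, G. Kotliar, A. E. Ruckenstein,
O. Gingras and N. Lanat\`a, arXiv:2603.20559.
\bibitem{LA} Y. M. Li and N. d'Ambrumenil, {\em A partition functional and
thermodynamic properties of the infinite-dimensional Hubbard model}, arXiv
preprint (January 1994).
\bibitem{LSM} E. Lieb, T. Schultz and D. Mattis, Ann. Phys. (N.Y.) {\bf 16},
407 (1961).
\bibitem{Gin} J. Ginibre, Commun. Math. Phys. {\bf 16}, 310 (1970).
\bibitem{GT} S. Golden, Phys. Rev. {\bf 137}, B1127 (1965);
C. J. Thompson, J. Math. Phys. {\bf 6}, 1812 (1965).
\bibitem{Kot} G. Kotliar, Eur. Phys. J. B {\bf 11}, 27 (1999).
\bibitem{BBLS} S. T. Belinschi, M. Bo\.zejko, F. Lehner and R. Speicher,
Adv. Math. {\bf 226}, 3677 (2011).
\bibitem{BV} H. Bercovici and D. Voiculescu, Indiana Univ. Math. J. {\bf 42},
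733 (1993).
\bibitem{GBK} J. Groeneveld, R. J. Boel and P. W. Kasteleyn, Physica A
{\bf 93}, 138 (1978).
\bibitem{Joh} W. Johnson, arXiv:2610.24371.
\end{thebibliography}

\end{document}
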